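\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dhef}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ps#1#2{\langle #1,\,#2\rangle}
\def\haus{\mathcal{H}^{n-1}}
\def\meas{\mathcal{L}^n}
\def\convopen{\mathcal{K}^n_0}
\def\dO{d_{\Omega}}
\def\bO{\partial\Omega}
\def\cO{\overline{\Omega}}
\def\cS{\overline{\Sigma}}
\def\DD{\mathcal{D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Cut locus for an arbitrary gauge]
{The cut locus in a Minkowski space\\ with an arbitrary gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

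\keywords{Distance function, Minkowski structure, cut locus,
Hamilton--Jacobi equations}
\subjclass[2020]{Primary 35F21; Secondary 28A78, 49L25, 52A21}

\begin{abstract}
Let $\rho$ be the gauge function of a compact convex set $K\subset\R^n$
containing the origin in its interior, and let $\dO$ be the Minkowski distance
from the boundary of a domain $\Omega$, which solves $\rho(Du)=1$.
Crasta and Malusa proved that the cut locus of every $C^2$ domain has Lebesgue
measure zero if $\partial K$ is of class $C^2$ and has positive curvatures.
We determine all the bodies $K$ for which this conclusion is true, in every
dimension and for each class $C^k$ of domains, $2\le k\le\infty$.
For $k=\infty$ the condition is that $\rho$ be of class $C^{1,1}$ and that, at
almost every point of every smooth curve, its second derivative in the tangent
direction be upper semicontinuous.
If $\rho$ and $\Omega$ are of class $C^{2,\alpha}$ we show, with no curvature
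assumption, that the $r$-neighborhood of the cut locus has volume
$O(r^{2\alpha/(1+\alpha)})$. This estimate also holds for the $\ell^p$
distance when $1<p\le2$, while for every other $p$ some $C^\infty$ domain has a
cut locus of positive measure. We prove a similar dichotomy for all
semialgebraic bodies, and we give an application to a system of
Monge--Kantorovich type.
\end{abstract}

\maketitle

\section{Introduction}

The set on which a distance function loses its smoothness has been studied in
many settings. We refer to \cite{IT,MM} for Riemannian manifolds, to
\cite{CR,LN} for Finsler metrics and Hamilton--Jacobi equations, to
\cite{CM,KS} for Minkowski spaces, and to \cite{CSc} for minimum time problems.

We are concerned with the boundary value problem
\begin{equation}\label{f:HJ}
\begin{cases}
\rho(Du)=1&\text{in }\Omega,\\
u=0&\text{on }\bO,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain of class at least
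$C^2$, and $\rho$ is the gauge function of a compact convex set $K$ with the
origin in its interior. If $\rho^0$ is the gauge of the polar body $K^0$, the
viscosity solution of \eqref{f:HJ} is the Minkowski distance
\[
\dO(x)=\min_{y\in\bO}\rho^0(x-y),\qquad x\in\cO
\]
(see \cite{Li}). Let $\Sigma$ be the set of points of $\Omega$ where $\dO$ is
not differentiable. It is negligible by Rademacher's theorem. In order to know
that $\dO$ is a classical solution on an open set of full measure, however, one
has to control its closure $\cS$, the \textsl{cut locus}.

Crasta and Malusa \cite{CM} treated the case in which $K$ is of class $C^2_+$,
meaning that $\partial K$ is $C^2$ with positive principal curvatures. They
proved that $\meas(\cS)=0$ for every $C^2$ domain, that $\dO$ is $C^2$ outside
$\cS$, and that $\cS$ has Hausdorff dimension at most $n-\alpha$ when $\Omega$,
$\rho$ and $\rho^0$ are of class $C^{2,\alpha}$. Li and Nirenberg \cite{LN} had
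shown that $\haus(\cS)$ is finite for $C^{2,1}$ domains and smooth Finsler
metrics. The assumption on $\Omega$ cannot be relaxed to $C^{1,1}$: even the
Euclidean cut locus may then have positive measure \cite{MM}, or interior
points \cite{Sa}. A sufficient condition for $C^{1,1}$ domains was found by
Miura \cite{Mi}. Much less is known about the assumption on $K$, which excludes
all polytopes and all $\ell^p$ norms with $p\ne2$. Local regularity results for
polytopes are given in \cite{Saf}, but to our knowledge it has not been decided
for which $K$ the cut locus is negligible.

Our first group of results answers this question. For $\rho$ of class $C^{1,1}$
away from the origin, consider the second derivative
\begin{equation}\label{f:q}
q(\xi,v)=\limsup_{s\to0}\frac{2}{s^2}
\big[\rho(\xi+sv)-\rho(\xi)-s\ps{D\rho(\xi)}{v}\big],
\end{equation}
and call the pair $(\xi,v)$ \textsl{regular} if $q(\cdot,v)$ is upper
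semicontinuous at $\xi$. Let $K$ be arbitrary and let $2\le k\le\infty$. Our
main result (see Theorem~\ref{t:main}) is the following:
\begin{quote}
\textsl{The cut locus of every $C^k$ domain has measure zero if and only if
$\rho$ is of class $C^{1,1}$ and, for the Gauss map $\nu$ of every $C^k$
hypersurface, the pairs $(\nu(y),D\nu(y)w)$ are regular for almost every $y$ and
all tangent vectors $w$.}
\end{quote}
For $k=\infty$ the last condition says that $(\gamma,\gamma')$ is regular almost
everywhere along every smooth curve $\gamma$ on the sphere. In the plane, for
every $k$, the whole criterion reduces to this: the radius of curvature of
$\partial K^0$, seen as a measure on the circle of normals, has a finite upper
semicontinuous density (see Corollary~\ref{c:main}). For $n\ge3$ the answer does
depend on $k$ (see Example~\ref{e:bumps}). Positivity of the curvatures of
$\partial K$ plays no role, and $K$ may have flat faces.

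The second group of results is quantitative. If $\Omega$ and $\rho$ are of class
$C^{2,\alpha}$, $0<\alpha\le1$, we prove that the normal distance to the cut
locus is of class $C^{0,\alpha}$ on $\bO$ and that
\begin{equation}\label{f:tube}
\meas\big(\{x;\ \dist(x,\cS)<r\}\big)\le C\,r^{\beta}
\quad(0<r\le1),\qquad \beta:=\frac{2\alpha}{1+\alpha}
\end{equation}
(see Theorem~\ref{t:smooth}). Nothing is assumed on $\rho^0$. This lowers the
bound $n-\alpha$ of \cite{CM} to $n-\beta$ for $\alpha<1$, and for $\alpha=1$ it
extends the theorem of Li and Nirenberg to degenerate Minkowski structures.

For the gauges met in practice there is a dichotomy. The $\ell^p$ distance
satisfies \eqref{f:tube} on all $C^{2,\alpha}$ domains if $1<p\le2$, whereas for
$p=1$ and $2<p\le\infty$ there are $C^\infty$ domains with $\meas(\cS)>0$ (see
Theorem~\ref{t:lp}). If $K$ is semialgebraic, or more generally definable in an
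o-minimal structure, then either $\rho$ is $C^{1,1}$ and $\cS$ has dimension at
most $n-\beta$ for all $C^{2,\alpha}$ domains, or $\meas(\cS)>0$ for some
$C^\infty$ domain (see Theorem~\ref{t:tame}). We do not address here the
optimality of $\beta$ for $\alpha<1$.

Finally, in Section~\ref{s:PDE} we remove the curvature assumption from the
existence theorem of \cite{CM} for a system of Monge--Kantorovich type.

\section{Notation and Preliminaries}

\subsection{Basic notation}
We write $x=(x',x_n)\in\R^{n-1}\times\R$. The symbols $|x|$, $B_r(x)$ and
$\dist$ refer to the Euclidean metric, and $\meas$, $\mathcal H^s$ are the
Lebesgue and Hausdorff measures. A \textsl{domain} is a nonempty bounded
connected open set. Throughout the paper $\Omega$ is a domain of class $C^2$,
with inward unit normal $\nu(y)$ and tangent space $T_y$ at $y\in\bO$. The
letters $c,C$ stand for positive constants, which may depend on $K$ and
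$\Omega$. We shall use the uniform interior sphere condition, and the exterior
one in the form
\begin{equation}\label{f:ext}
\ps{\nu(y)}{x-y}\ge-C|x-y|^2,\qquad x\in\cO,\ y\in\bO.
\end{equation}
The differential at $y$ of a map defined on $\bO$ acts on $T_y$. When we compare
differentials at different points, we extend them by zero on the normal line.

Given $f\in C^k(\R^{n-1})$, a \textsl{domain over $f$} is a $C^k$ domain that
coincides with $\{x_n>f(x')\}$ in a ball so large as to contain all the bounded
sets under consideration. One obtains it by applying the map
$x\mapsto(x',x_n+f(x'))$ to a large smooth domain with a flat bottom.

\begin{lemma}\label{l:balls}
Let $G\subset\R^{n-1}$ be a bounded measurable set of positive measure, and let
$r>0$. There are disjoint closed balls $\overline B_{r_j}(u_j)$, with $u_j\in G$
and $r_j<r$, such that $E=G\setminus\bigcup_j\overline B_{r_j}(u_j)$ has
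positive measure and is contained in the closure of $\{u_j;\ j\ge1\}$.
\end{lemma}

\begin{proof}
Fix a dense sequence in $G$. Let $u_j$ be its first term outside the balls
already chosen, and take $r_j<r$ so small that the new ball misses the previous
ones and has measure less than $2^{-j-1}\mathcal L^{n-1}(G)$. The process never
stops, since the balls do not cover $G$, and every term of the sequence is
eventually covered. A point of $E$ is a limit of such terms and has positive
distance from each ball. As $r_j\to0$, it is a limit of centers.
\end{proof}

\subsection{Convex geometry}
Let $\convopen$ be the class of compact convex subsets of $\R^n$ with the origin
in their interior. For $K\in\convopen$ we have
\[
\rho(\xi)=\inf\{t\ge0;\ \xi\in tK\}=\max_{\zeta\in K^0}\ps{\xi}{\zeta}.
\]
The function $\rho$ is differentiable at $\xi\ne0$ exactly when the maximum
point is unique, and this point is then $D\rho(\xi)$ (see \cite[\S1.7]{Sch}).
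Regularity of $\rho$ is always meant locally in $\R^n\setminus\{0\}$. Thus
$\rho\in C^1$ if and only if $K^0$ is strictly convex. In this case we set
\[
\Delta(\xi,v)=\rho(\xi+v)-\rho(\xi)-\ps{D\rho(\xi)}{v}
=\rho(\xi+v)-\ps{D\rho(\xi)}{\xi+v}.
\]
This is a nonnegative convex function of $v$, and
\begin{equation}\label{f:dual}
\ps{\xi}{h}\ge-\ps{v}{h}-\Delta(\xi,v)
\qquad\forall h\in D\rho(\xi)-K^0,\ v\in\R^n,
\end{equation}
with equality for $h=D\rho(\xi)-D\rho(\xi+v)$.

If $\rho\in C^{1,1}$, we denote by $L$ the Lipschitz constant of $D\rho$ on
$\{|\xi|\ge1/2\}$. Then $\Delta(\xi,v)\le L|v|^2/2$ for $|\xi|=1$, $|v|\le1/2$.
Taking for $v$ a small negative multiple of $h$ in \eqref{f:dual}, we get
\begin{equation}\label{f:uc}
\ps{\xi}{h}\ge c|h|^2\qquad\forall \xi\in S^{n-1},\ h\in D\rho(\xi)-K^0.
\end{equation}

\subsection{Nonsmooth analysis}
Let $\rho\in C^{1,1}$, let $q$ be defined by \eqref{f:q}, and put
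\[
q^*(\xi,v)=\inf_{r>0}\ \sup_{|\eta-\xi|<r}q(\eta,v).
\]
The pair $(\xi,v)$ is regular if $q^*(\xi,v)=q(\xi,v)$, and \textsl{irregular}
otherwise. If $\rho\in C^2$ all pairs are regular. Part (iii) of the next lemma
is the mean value theorem for generalized Hessians (compare \cite{HSN}).

\begin{lemma}\label{l:q}
Let $\rho\in C^{1,1}$.
\begin{itemize}
\item[(i)] $q$ and $q^*$ are Borel functions. For $|\xi|>1/2$ we have
$|q(\xi,v)-q(\xi,w)|\le2L(|v|+|w|)|v-w|$, and the same holds for $q^*$. In
particular, for fixed $\xi$, the vectors $v$ with $(\xi,v)$ irregular form an
open set which does not contain $0$.
\item[(ii)] If $a>0$, $b\ne0$ and $\lambda\in\R$, then $(a\xi,bv+\lambda\xi)$ is
regular if and only if $(\xi,v)$ is regular.
\item[(iii)] If $\eta_j,\zeta_j\to\xi\ne0$, then for large $j$ we have
$D\rho(\eta_j)-D\rho(\zeta_j)=R_j(\eta_j-\zeta_j)$, where $(R_j)_j$ is a bounded
sequence of symmetric matrices whose limit points $\widetilde R$ satisfy
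$0\le\ps{\widetilde Rv}{v}\le q^*(\xi,v)$ for every $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The estimate in (i) follows from $|D_v\Delta(\xi,v)|\le L|v|$ for small $v$. The
function $q$ is an upper limit of continuous functions, and $q^*$ is upper
semicontinuous. By homogeneity,
$\Delta(\xi,s(v+\lambda\xi))=(1+s\lambda)\Delta(\xi,sv/(1+s\lambda))$ for small
$s$. Hence $q(a\xi,bv+\lambda\xi)=b^2q(\xi,v)/a$, and by (i) the same identity
holds for $q^*$. This gives (ii). For (iii), let $\rho_\eps$ be the
mollifications of $\rho$, and let $R_j$ be a limit point, as $\eps\to0$, of the
averages of $D^2\rho_\eps$ on the segment $[\zeta_j,\eta_j]$. It remains to
observe that $0\le\ps{D^2\rho(\eta)v}{v}=q(\eta,v)$ for almost every $\eta$.
\end{proof}

\section{Minkowski distance for a general gauge}

In this section we reduce the problem of the measure of $\cS$ to a continuity
property of the length of the normal rays. We denote by $\Pi(x)$ the set of
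points $y\in\bO$ such that $\dO(x)=\rho^0(x-y)$. The multifunction $\Pi$ is upper
semicontinuous. Notice that $\dO(x)\ge t$ if and only if $x-tK^0\subset\cO$, and
that $\Pi(x)=(x-\dO(x)K^0)\cap\bO$. We put $\phi(y)=\nu(y)/\rho(\nu(y))$.

The following fact is standard when $\rho^0$ is smooth. We need it for all $K$.

\begin{lemma}\label{l:diff}
Let $K\in\convopen$ and $x\in\Omega$. If $y\in\Pi(x)$, then $(x-y)/\dO(x)$
maximizes $\ps{\nu(y)}{\cdot}$ on $K^0$. Moreover $x\notin\Sigma$ if and only if
$\nu$ is constant on $\Pi(x)$, and in this case $D\dO(x)=\phi(y)$.
\end{lemma}

\begin{proof}
The convex set $x-\dO(x)K^0$ lies in $\cO$ and contains $y$. Hence it lies in
the half space $\ps{\nu(y)}{\cdot-y}\ge0$, which is the first assertion. Let
$\zeta=(x-y)/\dO(x)$ and $s=\ps{\phi(y)}{h}+M|h|^2$. Then
$\ps{\nu(y)}{h-s\zeta}=-M\rho(\nu(y))|h|^2$. By \eqref{f:ext}, if $M$ is large
and $h\ne0$ is small, the point $y+h-s\zeta=x+h-(\dO(x)+s)\zeta$ is not in
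$\cO$. Therefore
\[
\dO(x+h)\le\dO(x)+\ps{\phi(y)}{h}+M|h|^2
\]
for small $h$, locally uniformly in $x\in\Omega$. If $\dO$ is differentiable at
$x$, this forces $\phi=D\dO(x)$ on $\Pi(x)$. Conversely, let $\phi$ be constant
on $\Pi(x)$. The same inequality at $x+h$ with increment $-h$, together with the
upper semicontinuity of $\Pi$, gives
$\dO(x+h)\ge\dO(x)+\ps{\phi(y)}{h}+o(|h|)$.
\end{proof}

Assume now that $\rho\in C^1$. For $y\in\bO$ and $t\ge0$ we define
\begin{gather*}
N(y)=D\rho(\nu(y)),\qquad \Phi(y,t)=y+tN(y),\qquad K_{y,t}=y+t\,(N(y)-K^0),\\
l(y)=\max\{t\ge0;\ K_{y,t}\subset\cO\}.
\end{gather*}
The sets $K_{y,t}$ increase with $t$, and $l$ is bounded and upper
semicontinuous. We denote by $l_*$ its lower semicontinuous envelope. By
Lemma~\ref{l:diff}, the relations $y\in\Pi(x)$, $\dO(x)=t$ are equivalent to
$x=\Phi(y,t)$, $0\le t\le l(y)$. In particular two projections of $x$ with the
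same normal coincide, so $\Sigma$ is the set of points with more than one
projection. Since $K^0$ is strictly convex, $K_{y,t}\setminus\{y\}$ lies in the
interior of $K_{y,s}$ for $t<s$. Hence
\begin{equation}\label{f:unique}
\Pi(\Phi(y,t))=\{y\}\qquad\text{for }0\le t<l(y).
\end{equation}

The next proposition is a Minkowskian counterpart of Miura's description of the
Euclidean cut locus \cite[Theorem~1.3]{Mi}. Invariance of domain is used for the
same purpose in that paper.

\begin{prop}\label{p:cut}
Let $\rho\in C^1$ and $0<t\le l(y)$. Then $\Phi(y,t)\in\cS$ if and only if
$t\ge l_*(y)$.
\end{prop}

\begin{proof}
Let $x=\Phi(y,t)$. If $t<l_*(y)$, then $\Pi(x)=\{y\}$. For $\tilde x$ near $x$,
every $z\in\Pi(\tilde x)$ is near $y$, so that $\dO(\tilde x)<l(z)$ and
$\tilde x\notin\Sigma$ by \eqref{f:unique}. Conversely, let $x\notin\cS$. The map
$(\Pi,\dO)$ is continuous and injective from an open neighborhood of $x$ into
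the $n$-manifold $\bO\times\R$. By invariance of domain its image is a
neighborhood of $(y,t)$. This image lies below the graph of $l$, hence
$t<l_*(y)$.
\end{proof}

For the rest of this section $\rho\in C^{1,1}$. Then $N$ is Lipschitz
continuous. By \eqref{f:uc}, $K_{y,t}$ is contained in a Euclidean ball of
radius $Ct$ tangent to $\bO$ at $y$. Thus $l$ has a positive lower bound, and
$\cS\subset\Omega$.

The following estimate goes back to Federer \cite[4.8]{Fe} in the Euclidean
case. See \cite{KS} for a related estimate for uniformly convex $C^2$ norms. The
proof below does not use any regularity of $\rho^0$.

\begin{lemma}\label{l:proj}
If $y,z\in\bO$, $0\le t<l(y)$ and $0\le s\le l(z)$, then
\[
|y-z|+|t-s|\le C\,\frac{|\Phi(y,t)-\Phi(z,s)|}{l(y)-t}\,.
\]
\end{lemma}

\begin{proof}
Let $r=|\Phi(y,t)-\Phi(z,s)|$ and $\tau=l(y)-t$. We have $|t-s|\le Cr$, because
$\dO$ is Lipschitz. Since $\tau$ and $|y-z|$ are bounded, it is enough to
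estimate $|y-z|$ when $|t-s|\le\tau/2$. Put
\[
m=N(y)-N(z),\qquad e=z-y-sm=\Phi(z,s)-\Phi(y,s),
\]
so that $|e|\le Cr$ and $|y-z|\le C(|m|+r)$. For $0<\theta\le\tau/2$ the points
\[
y+e=z-sm\in K_{z,s},\qquad z+\theta m-e=y+(s+\theta)m\in K_{y,s+\theta}
\]
belong to $\cO$. We apply \eqref{f:ext} to the first point at $y$ and to the
second at $z$, and add:
\[
\ps{\nu(y)-\nu(z)}{e}+\theta\ps{\nu(z)}{m}\ge-C(r^2+\theta^2|m|^2).
\]
By \eqref{f:uc} we have $\ps{\nu(z)}{m}\le-c|m|^2$, hence
$c\theta|m|^2\le Cr(|m|+r)+C\theta^2|m|^2$. Choosing for $\theta$ a small fixed
multiple of $\tau$, we obtain $\tau|m|^2\le Cr(|m|+r)$. Thus $|m|\le Cr/\tau$,
and the lemma follows.
\end{proof}

Let $N$ be differentiable at $y$. The function $\ps{\nu(y)}{N(\cdot)}$ has a
maximum at $y$, so $DN(y)$ maps $T_y$ into itself. The Jacobian of
$D\Phi(y,t)\colon T_y\times\R\to\R^n$ is therefore $\rho(\nu(y))J(y,t)$, where
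\[
J(y,t)=\det\big(I+t\,DN(y)\big).
\]
We denote by $\sigma(y,t)$ the least singular value of $D\Phi(y,t)$.

\begin{lemma}\label{l:sigma}
If $N$ is differentiable at $y$ and $0\le t<l(y)$, then
$\sigma(y,t)\ge c\,(l(y)-t)$ and $J(y,t)>0$.
\end{lemma}

\begin{proof}
By continuity we may assume $t>0$. For a unit vector $u$ and small $\eps>0$,
write $\Phi(y,t)+\eps u=\Phi(z_\eps,s_\eps)$ with $0\le s_\eps\le l(z_\eps)$. By
Lemma~\ref{l:proj}, a subsequence of $(z_\eps-y,s_\eps-t)/\eps$ converges to a
vector of norm at most $C/(l(y)-t)$, which $D\Phi(y,t)$ maps to $u$. This proves
the first inequality. The second follows, because $J(y,0)=1$.
\end{proof}

\begin{theorem}[Change of variables]\label{t:chvar}
Let $\rho\in C^{1,1}$. For every $h\in L^1(\Omega)$,
\[
\int_\Omega h\,dx=\int_{\bO}\rho(\nu(y))\int_0^{l(y)}h(\Phi(y,t))\,J(y,t)\,dt\,d\haus(y).
\]
In particular, $\meas(\cS)=0$ if and only if $l_*=l$ almost everywhere on $\bO$.
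\end{theorem}

\begin{proof}
The Lipschitz map $\Phi$ sends $\{0<t\le l(y)\}$ onto $\Omega$, and it is
injective off the graph of $l$, which is a null set. The identity is thus the
area formula. If $h$ is the characteristic function of $\cS$, the inner integral
equals $\int_{l_*(y)}^{l(y)}J(y,t)\,dt$ by Proposition~\ref{p:cut}, and we
conclude by Lemma~\ref{l:sigma}.
\end{proof}

\section{Gauges with negligible cut locus}

In what follows $k\in\{2,3,\dots,\infty\}$, and $\infty-1=\infty$.

\begin{dhef}[Admissible gauges]
The gauge $\rho$ is \textsl{$k$-admissible} if $\rho\in C^{1,1}$ and the
following holds for every oriented hypersurface $M\subset\R^n$ of class $C^k$,
with Gauss map $\nu$: for $\haus$-almost every $y\in M$, the pair $(\nu(y),v)$
is regular for every $v$ in the range of $D\nu(y)$.
\end{dhef}

\begin{theorem}[Main theorem]\label{t:main}
Let $K\in\convopen$. We have $\meas(\cS)=0$ for every domain of class $C^k$ if
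and only if $\rho$ is $k$-admissible.
\end{theorem}

Necessity will be proved in Section~\ref{s:fat}. Sufficiency follows from
Theorem~\ref{t:chvar}, Rademacher's theorem and the next proposition.

\begin{prop}\label{p:suff}
Let $\rho\in C^{1,1}$. Assume that $N$ is differentiable at $y\in\bO$, and that
$(\nu(y),v)$ is regular for every $v$ in the range $V$ of $D\nu(y)$. Then
$l_*(y)=l(y)$.
\end{prop}

\begin{proof}
Let $\xi=\nu(y)$, and let $A=-D\nu(y)$, a symmetric operator on $T_y$. Let $S$
be the inverse of $A|_V$, and let $P$ be the orthogonal projection of $\R^n$
onto $V$. Assume by contradiction that $l_*(y)<t<l(y)$ for some $t$. Then
$\Phi(y,t)$ belongs to $\cS$ and has the unique projection $y$. Hence there are
$y_j\ne z_j$ in $\bO$, both converging to $y$, and $t_j\to t$, such that
\[
y_j-z_j+t_j\big(N(y_j)-N(z_j)\big)=0.
\]
We divide by $|y_j-z_j|$ and pass to the limit along a subsequence, using
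Lemma~\ref{l:q}(iii). We find a unit vector $w\in T_y$ with
$w=t\widetilde RAw$, where $\widetilde R$ is as in that lemma. The vector
$v=Aw\in V$ is not zero, and $Sv=Pw=tP\widetilde Rv$. Thus the symmetric
operator $S-tP\widetilde R|_V$ on $V$ is singular.

We now compare it with the second derivative of $\rho$ at $\xi$. For $v\in V$ we
have $D\nu(y)(-Sv)=v$. As $D\rho$ is Lipschitz and $N$ is differentiable at $y$,
it follows that
\[
D\rho(\xi+v)=D\rho(\xi)-DN(y)Sv+o(|v|),\qquad v\in V.
\]
So the restriction of $\rho$ to $\xi+V$ is twice differentiable at $\xi$. Its
Hessian $R=-P\,DN(y)S$ is symmetric, and $\ps{Rv}{v}=q(\xi,v)=q^*(\xi,v)$ on
$V$. Consequently
\begin{equation}\label{f:sand}
S-tR\ \le\ S-tP\widetilde R|_V\ \le\ S.
\end{equation}
Since $D\rho$ is Lipschitz, $DN(y)$ vanishes on $\ker A$. Therefore
\[
J(y,s)=\det\big(I+sP\,DN(y)|_V\big)=\det(S-sR)\,\det(A|_V).
\]
By Lemma~\ref{l:sigma}, $S-sR$ is invertible for $0\le s\le t$. Hence, for each
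$i$, the $i$-th eigenvalues of $S-tR$ and of $S$, in increasing order, are
nonzero and have the same sign. By the min-max principle the $i$-th eigenvalue
of the middle term in \eqref{f:sand} lies between them. This term is then
invertible, a contradiction.
\end{proof}

Admissibility can be tested along curves. For $\rho\in C^{1,1}$ and
$1\le j\le\infty$, consider the condition
\begin{itemize}
\item[$(R_j)$] for every curve $\gamma$ of class $C^j$ in $S^{n-1}$, the pair
$(\gamma(s),\gamma'(s))$ is regular for almost every $s$.
\end{itemize}

\begin{lemma}\label{l:curves}
Let $\rho\in C^{1,1}$. If $(R_{k-1})$ holds, then $\rho$ is $k$-admissible. If
$\rho$ is $k$-admissible, then $(R_k)$ holds.
\end{lemma}

\begin{proof}
Let $Y$ be a local $C^k$ parametrization of $M$. We apply $(R_{k-1})$ to the
curves $s\mapsto\nu(Y(u+sw))$. By Fubini's theorem, for almost every $u$ the
pairs $(\nu(Y(u)),D(\nu\circ Y)(u)w)$ are regular for all rational $w$. By
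Lemma~\ref{l:q}(i) they are regular for all $w$.

Suppose now that $\gamma\in C^k$ and that $(\gamma,\gamma')$ is irregular on a
set $G$ of positive measure. We may assume that $0\in G$ is a density point and
that $\gamma(0)=e_n$. Write $\gamma/\gamma_n=(-p,1)$ near $0$. Since
$\gamma'(0)\neq0$, we have $p'(0)\ne0$. The equation $\ps{p'(s)}{u}=s$ defines
near $u=0\in\R^{n-1}$ a $C^{k-1}$ function $s(u)$, with $s(0)=0$ and
$Ds(0)=p'(0)$. The function
\[
f(u)=\ps{p(s(u))}{u}-s(u)^2/2
\]
satisfies $Df(u)=p(s(u))$, so it is of class $C^k$. The Gauss map of its graph
is $\gamma(s(u))$, and the range of its differential is spanned by
$\gamma'(s(u))$. As $s$ is a submersion, $s^{-1}(G)$ has positive measure. Hence
$\rho$ is not $k$-admissible.
\end{proof}

\begin{cor}\label{c:main}
Let $K\in\convopen$.
\begin{itemize}
\item[(i)] We have $\meas(\cS)=0$ for every $C^\infty$ domain if and only if
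$\rho\in C^{1,1}$ and $(R_\infty)$ holds.
\item[(ii)] Let $n=2$ and $h(\theta)=\rho(\cos\theta,\sin\theta)$. For each $k$,
we have $\mathcal L^2(\cS)=0$ for every $C^k$ domain if and only if the measure
$h+h''$ is absolutely continuous and has a real valued upper semicontinuous
density.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Theorem~\ref{t:main} and Lemma~\ref{l:curves}. In (ii)
both conditions imply $\rho\in C^{1,1}$, which is equivalent to
$h+h''\in L^\infty$. Let $\xi_\theta=(\cos\theta,\sin\theta)$ and
$Q(\theta)=q(\xi_\theta,\xi_\theta')$. Then $q^*(\xi_\theta,\xi'_\theta)$ is the
upper semicontinuous envelope $Q^*(\theta)$ of $Q$. From the formula
\[
\Delta(\xi_\theta,\xi'_\theta\tan a)
=\frac1{\cos a}\int_0^a\sin(a-s)\,(h+h'')(\theta+s)\,ds
\]
we see that $Q=h+h''$ almost everywhere, and that $Q$ lies everywhere below any
upper semicontinuous density of $h+h''$. Hence such a density exists if and only
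if $Q=Q^*$ almost everywhere. This property follows from $(R_\infty)$. In turn
it implies $(R_1)$, because the derivative of a $C^1$ function $\theta(s)$
vanishes almost everywhere on the preimage of a null set. By
Lemma~\ref{l:curves} it is equivalent to $k$-admissibility for each $k$.
\end{proof}

\begin{example}
Let $E\subset S^1$ be a Cantor set of positive length, symmetric about the
origin. The densities $1+\chi_E$ and $2-\chi_E$ define two norms on $\R^2$, both
of class $C^{1,1}$ together with their duals. For the first one the cut locus of
every $C^2$ domain is negligible. For the second one this fails for some
$C^\infty$ domain.
\end{example}

\begin{example}\label{e:bumps}
Let $E\subset S^{n-1}$ be compact and nowhere dense. Choose distinct points
$\xi_j\in S^{n-1}\setminus E$ whose set of accumulation points is $E$, and
disjoint closed caps around them, of radii at most $\dist(\xi_j,E)/(j+1)$. Let
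$\psi_j$ be smooth, supported in the $j$-th cap, equal to $|\xi-\xi_j|^2/2$ near
$\xi_j$, and bounded in $C^2$ uniformly in $j$. For small $\eps>0$,
\[
\rho(\xi)=|\xi|\Big(1+\eps\sum_j\psi_j(\xi/|\xi|)\Big)
\]
is a gauge of class $C^{1,1}$, smooth outside the cone over $E$. On the sphere
the sum is $o(\dist(\cdot,E)^2)$. Hence, for $\xi\in E$ and $v\perp\xi$, we have
$q(\xi,v)=|v|^2$ and $q^*(\xi,v)\ge(1+\eps)|v|^2$. So $(R_j)$ holds if and only
if every $C^j$ curve meets $E$ in a set of zero length.

Let $n\ge3$. If $E$ is an arc of a great circle, then $\rho$ is not
$\infty$-admissible, although it is smooth outside a closed null set. Next, let
$k$ be finite and let $E$ be, in a chart, the planar graph of a $C^k$ function
whose $k$-th derivative is almost nowhere approximately differentiable (see
\cite{Ja}). Such a function agrees with any $C^{k+1}$ function only on a null
set. Thus $(R_{k+1})$ holds and $(R_k)$ fails, so $\rho$ is $(k+2)$-admissible
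and is not $k$-admissible.
\end{example}

\section{Cut loci of positive measure}\label{s:fat}

A gauge can fail to be admissible in three ways. We construct a domain for each
of them, and this completes the proof of Theorem~\ref{t:main}.

\begin{prop}\label{p:fat1}
If $\rho\notin C^1$, then $\meas(\cS)>0$ for some $C^\infty$ domain.
\end{prop}

\begin{proof}
We choose orthogonal coordinates such that $x_1$ is not constant on the face of
$-K^0$ where $x_n$ is minimal. Let $b$ maximize $x_1$ on this face, and let
$P=-K^0-b$. Then $0\in P\subset\{x_n\ge0\}$, and on the bottom face
$P\cap\{x_n=0\}$ the coordinate $x_1$ ranges over an interval $[-\lambda,0]$,
with $\lambda>0$. The function
\[
\kappa(s)=\min\big\{1,\ \inf\{x_n;\ x\in2P,\ x_1\ge s\}\big\},\qquad s>0,
\]
is positive and nondecreasing.

Let $E\subset[0,\lambda]$ be a Cantor set of positive measure. Denote its
bounded gaps by $(a_j,a_j+\lambda_j)$, $j\ge1$, and their midpoints by $m_j$.
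Fix $\psi\in C^\infty(\R)$ such that $\psi\le1$, $\psi=0$ on $(-\infty,1/3]$,
$\psi\le0$ on $[1/3,1/2]$, $\psi(1/2)=0<\psi'(1/2)$, and $\psi=1$ on
$[2/3,\infty)$. We set
\[
f(s)=\sum_i\eps_i\,\psi\Big(\frac{s-a_i}{\lambda_i}\Big),
\qquad 0<\eps_i\le2^{-i}\kappa(\lambda_i/3),
\]
with $\eps_i$ so small that the series converges in $C^\infty$. Looking at each
term we see that $f'=0$ on $E$ and that
\begin{gather}
f\le f(a_j)=f(m_j)\ \text{ on }(-\infty,m_j],\qquad f'(m_j)>0,\label{f:st1}\\
f(a_j+s)-f(a_j)\le\kappa(s)\qquad\text{for }s>0.\label{f:st2}
\end{gather}
For \eqref{f:st2}, notice that the $i$-th term contributes only if $a_i\ge a_j$
and $\lambda_i/3<s$. Let $\Omega$ be a domain over the function $f(x_1)$.

Fix $j$, $t\in[1,2]$ and $u\in[0,1]^{n-2}$, and consider the translates
$P_s=(s,u,f(a_j))+tP$ of $-tK^0$. By \eqref{f:st1} and \eqref{f:st2} we have
$P_{a_j}\subset\cO$. Let $s$ be the largest number in $[a_j,m_j]$ such that
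$P_s\subset\cO$, and let $x=(s,u,f(a_j))-tb$, so that $P_s=x-tK^0$. The bottom
face of $P_s$ contains a point with first coordinate $a_j$. This point belongs
to $\bO$ and has normal $e_n$. In particular $\Pi(x)=P_s\cap\bO$.

We claim that $x\in\Sigma$. Otherwise $\nu=e_n$ on $\Pi(x)$, by
Lemma~\ref{l:diff}. Then $s<m_j$, since $f'(m_j)>0$. Moreover $\Pi(x)$ lies in
the bottom face of $P_s$, hence in $\{x_1\le s\}$. The part of $P_s$ where
$x_1\ge(s+m_j)/2$ is thus a compact subset of $\Omega$, and it remains in
$\Omega$ after a small translation in the direction $e_1$. The other part
remains in $\cO$ by \eqref{f:st1}. This contradicts the maximality of $s$.

Every point of $E$ is a limit of gaps. Therefore $\cS$ contains the image of
$E\times[0,1]^{n-2}\times[1,2]$ under the smooth map
$(s,u,t)\mapsto(s,u,f(s))-tb$. On that set its Jacobian has absolute value
$|b_n|>0$, so the image has positive measure.
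\end{proof}

\begin{prop}\label{p:fat2}
If $\rho\in C^1$ and $\rho\notin C^{1,1}$, then $\meas(\cS)>0$ for some
$C^\infty$ domain.
\end{prop}

\begin{proof}
We may assume that $D\rho$ is not Lipschitz in any neighborhood of $e_n$ in
$S^{n-1}$. Apply Lemma~\ref{l:balls} to the unit cube. Let $\psi\ge0$ be a
smooth function supported in the unit ball of $\R^{n-1}$, with a nondegenerate
maximum at $0$. Let $\Omega$ be a domain over
$f(u)=-\sum_j\eps_j\psi((u-u_j)/r_j)$, where the $\eps_j>0$ are so small that
the series converges in $C^\infty$. On $E\times\{0\}\subset\bO$ we have
$\nu=e_n$, and $l\ge1$ because $f\le0$.

We claim that $l_*(y_j)=0$ at $y_j=(u_j,f(u_j))$. If not, for all small $t>0$ we
have $K_{y,t}\subset\cO$ for every $y$ near $y_j$. Fix $t$ so small that, for
$y$ close to $y_j$, these sets lie over a ball on which $f$ is uniformly convex.
If $y+h\in K_{y,t}$, we get $\ps{\nu(y)}{h}\ge c|h'|^2$. Since $h$ is bounded and
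$|h|\le C(|h'|+\ps{\nu(y)}{h})$, it follows that $\ps{\nu(y)}{h}\ge c|h|^2$, with
constants depending on $j$ and $t$. Take $h=t(N(y)-N(z))$ with $z$ near $y_j$,
exchange $y$ and $z$, and add. The result is
\[
|N(y)-N(z)|^2\le C\ps{\nu(y)-\nu(z)}{N(y)-N(z)}.
\]
The Gauss map is a local diffeomorphism at $y_j$, and $\nu(y_j)=e_n$. Hence
$D\rho$ is Lipschitz near $e_n$, a contradiction.

By lower semicontinuity, $l_*=0$ on $E\times\{0\}$. By Proposition~\ref{p:cut},
$\cS$ contains the points $(u,0)+tD\rho(e_n)$ with $u\in E$ and $0<t\le1$. They
form a set of positive measure, because $\ps{D\rho(e_n)}{e_n}>0$.
\end{proof}

In the last case we first deform the given hypersurface, preserving its normals,
so that it bends essentially only in an irregular direction. Then we tilt the
normal at countably many points.

\begin{prop}\label{p:fat3}
If $\rho\in C^{1,1}$ is not $k$-admissible, then $\meas(\cS)>0$ for some $C^k$
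domain.
\end{prop}

\begin{proof}
Let $M$ be a $C^k$ hypersurface on which the condition fails. By
Lemma~\ref{l:q}(i), irregularity is detected by countably many local vector
fields. Hence there are a continuous field $v(y)\in D\nu(y)T_y$ on an open part
of $M$, a compact set $G$ of positive measure, and numbers $0<a<b$, $\delta>0$,
such that
\[
\Delta(\nu(y),sv(y))\le\frac a2s^2\quad(|s|\le\delta),\qquad
q^*(\nu(y),v(y))>b\qquad\forall y\in G.
\]
After multiplying $v$ by a constant and changing orthogonal coordinates, we may
assume that $0\in G$ is a density point, $\nu(0)=e_n$ and $v(0)=e_1$. We fix
numbers such that
\[
a<a'<1/t_2<1/t_1<b'<b.
\]

\smallskip\noindent\textsl{Step 1: the shape of the balls.}
Write $w^\perp=w-w_1e_1$ for $w\in\R^n$. If $0<\vartheta<1$, $y\in G$ and $w$ is
small, the convexity of $\Delta(\nu(y),\cdot)$ gives
\[
\Delta(\nu(y),w)\le\frac{a\,w_1^2}{2(1-\vartheta)}
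+\frac{L}{2\vartheta}\,|w-w_1v(y)|^2 .
\]
We fix $\vartheta$ small, and then replace $G$ by its intersection with a small
closed ball centered at $0$. For some $\Lambda>0$ and all $w$ in a fixed
neighborhood of $0$ we obtain
\[
\Delta(\xi,w)\le\tfrac12\big(a'w_1^2+\Lambda|w^\perp|^2\big),\qquad
q^*(\xi,e_1)>b'\qquad\forall\xi\in\Xi:=\nu(G).
\]
Let $h\in t_2(D\rho(\xi)-K^0)$ be small. Applying \eqref{f:dual} to $h/t_2$, with
the vector $-(h_1e_1/a'+h^\perp/\Lambda)/t_2$, we get
$2t_2\ps{\xi}{h}\ge h_1^2/a'+|h^\perp|^2/\Lambda$. As $a't_2<1$, there are
$\eps,\delta'>0$ such that
\begin{equation}\label{f:shape}
\ps{\xi}{h}\ge\tfrac12h_1^2+\eps|h|^2
\qquad\text{if }\xi\in\Xi,\ h\in t_2(D\rho(\xi)-K^0),\ |h|\le\delta'.
\end{equation}
We decrease $\eps$ so that also
\begin{equation}\label{f:eps}
1+\eps+2\eps t_1^2L^2<t_1b'.
\end{equation}

\smallskip\noindent\textsl{Step 2: deformation of $M$.}
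Near $0$, $M$ is the graph of a $C^k$ function $\varphi$, and $e_1$ belongs to
the range $V$ of $A=D^2\varphi(0)$. Let
$\widetilde A=e_1\otimes e_1+(\eps/2)P$, where $P$ is the orthogonal projection
of $\R^{n-1}$ onto $V$. Let $S$ be the symmetric matrix equal to
$(\widetilde A|_V)^{-1}-(A|_V)^{-1}$ on $V$ and to $0$ on $V^\perp$. Then $I+SA$
is invertible and $A(I+SA)^{-1}=\widetilde A$. The map $\chi(u)=u+SD\varphi(u)$
is a $C^{k-1}$ diffeomorphism near $0$, and we define $f_0$ by
\[
f_0(\chi(u))=\varphi(u)+\tfrac12\ps{SD\varphi(u)}{D\varphi(u)}.
\]
Differentiation gives $Df_0\circ\chi=D\varphi$. Hence $f_0\in C^k$, $f_0(0)=0$,
$Df_0(0)=0$ and $D^2f_0(0)=\widetilde A$. Moreover, the set $G_0$ of points over
which the upward normal of the graph of $f_0$ belongs to $\Xi$ has positive
measure in every neighborhood of $0$.

Let $W=t_2(D\rho(e_n)-K^0)$. We have $x_n>0$ on $W\setminus\{0\}$. By
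\eqref{f:shape} and compactness, $x_n>f_0(x')$ for all $x\in W\setminus\{0\}$
with $|x'|$ small. Multiplying $f_0$ by a cut-off function with values in
$[0,1]$, equal to $1$ near $0$, we may assume that $f_0\in C^k(\R^{n-1})$ and
that $x_n>f_0(x')$ on all of $W\setminus\{0\}$. Choose $r_0\le\delta'/2$ such
that
\[
\|D^2f_0-e_1\otimes e_1\|<\eps,\qquad|Df_0|<\eps/2\qquad\text{on }B_{r_0}(0).
\]
For $y=(u,f_0(u))$, the set $K_{y,t_2}$ associated with this graph is a translate
of $W$ by a vector which tends to $0$ with $u$. So there are $r_1,\eps_1>0$ such
that, if $|u|<r_1$, then $|y|<r_0$ and
\begin{equation}\label{f:far}
x_n>f_0(x')+\eps_1\qquad\forall x\in K_{y,t_2}\setminus B_{r_0}(0).
\end{equation}

\smallskip\noindent\textsl{Step 3: the domain.}
Apply Lemma~\ref{l:balls} to $G_0\cap B_{r_1}(0)$, and let $\psi_j$ be a smooth
function supported in the $j$-th ball and equal to $1$ near $u_j$. Every
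$\xi\in\Xi$ is a limit of unit vectors $\eta$ with $q(\eta,e_1)>b'$. Hence we can
choose arbitrarily small vectors $p_j$ such that the upward normal $\eta_j$ of
the graph of
\[
f(u)=f_0(u)+\sum_j\psi_j(u)\ps{p_j}{u-u_j}
\]
at $y_j=(u_j,f_0(u_j))$ satisfies $q(\eta_j,e_1)>b'$. We take them so small that
the series converges in $C^\infty$, that $|f-f_0|<\eps_1$, and that
$\|D^2f-e_1\otimes e_1\|<2\eps$ and $|Df|<\eps$ on $B_{r_0}(0)$. Let $\Omega$ be
a domain over $f$. If $y\in\bO$ and $x=y+h$ both lie in $B_{r_0}(0)$, Taylor's
formula gives
\begin{equation}\label{f:taylor}
\big|x_n-f(x')-\lambda\ps{\nu(y)}{h}+\tfrac12h_1^2\big|\le\eps|h|^2,
\end{equation}
where $\lambda=(1+|Df(y')|^2)^{1/2}\in[1,1+\eps]$.

Let $y=(u,f(u))$ with $u\in E$. At $u$ the functions $f$ and $f_0$ agree to first
order, so $\nu(y)\in\Xi$. By \eqref{f:shape}, \eqref{f:far} and
\eqref{f:taylor} we have $K_{y,t_2}\subset\cO$, that is, $l(y)\ge t_2$.

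On the other hand, $l(y_j)<t_1$ for every $j$. Indeed, suppose not, and let
$h=t_1(D\rho(\eta_j)-D\rho(\eta_j+se_1))$ with $s$ small. Then $y_j+h\in\cO$ and
$|h|\le t_1L|s|$. By the equality case of \eqref{f:dual},
$\ps{\eta_j}{h}=-sh_1-t_1\Delta(\eta_j,se_1)$. From \eqref{f:taylor} we obtain
\[
\lambda t_1\Delta(\eta_j,se_1)\le-\lambda sh_1-\tfrac12h_1^2+\eps|h|^2
\le\big(\tfrac12\lambda^2+\eps t_1^2L^2\big)s^2 .
\]
Hence $t_1b'<t_1q(\eta_j,e_1)\le\lambda+2\eps t_1^2L^2$, against \eqref{f:eps}.

It follows that $l_*\le t_1<t_2\le l$ on the graph of $f$ over $E$, and
Theorem~\ref{t:chvar} gives $\meas(\cS)>0$.
\end{proof}

\section{Size of $\cS$}

In this section we estimate $\cS$ in terms of the oscillation of $DN$. Let
$\rho\in C^{1,1}$, and fix a Borel set $\DD\subset\bO$ of full measure on which
$N$ is differentiable. For $y\in\DD$ we put
\[
\omega(y,\delta)=\sup\{\|DN(z)-DN(y)\|;\ z\in\DD,\ |z-y|\le\delta\}.
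\]

\begin{lemma}\label{l:key}
There is a constant $C_1$ such that, if $y\in\DD$, $0\le t<l(y)$ and
$\dist(\Phi(y,t),\cS)<r$, then
\[
\sigma(y,t)\le C\big(\delta+\omega(y,\delta)\big),
\qquad\text{where }\delta=\frac{C_1r}{l(y)-t}\,.
\]
\end{lemma}

\begin{proof}
Let $C_1$ be twice the constant of Lemma~\ref{l:proj}. A point of $\Sigma$ at
distance less than $r$ from $\Phi(y,t)$ can be written as
$\Phi(z_1,s)=\Phi(z_2,s)$, with $z_1\ne z_2$ and $|z_i-y|+|s-t|\le\delta/2$.
Since $\sigma$ is bounded, we may assume that $\delta$ is small. Let $Y$
parametrize $\bO$ as a graph over the disk $\{u\in T_y;\ |u|\le\delta/2\}$, with
$Y(0)=y$, and let $z_i=Y(u_i)$. The Lipschitz map
\[
F(u)=\Phi(Y(u),s)-(I+t\,DN(y))u
\]
satisfies $\|DF\|\le C(\delta+\omega(y,\delta))$ almost everywhere on the disk.
Therefore
\[
|(I+t\,DN(y))(u_1-u_2)|=|F(u_1)-F(u_2)|\le C(\delta+\omega(y,\delta))\,|u_1-u_2|,
\]
which proves the lemma.
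\end{proof}

Given $\alpha\in(0,1]$, we set $\beta=2\alpha/(1+\alpha)$ and
\[
g(y)=1+\sup_{\delta>0}\delta^{-\alpha}\omega(y,\delta),\qquad y\in\DD.
\]

\begin{prop}\label{p:tube}
Let $\rho\in C^{1,1}$.
\begin{itemize}
\item[(i)] If $\int_{\bO}g^{2/(1+\alpha)}\,d\haus<\infty$, then \eqref{f:tube}
holds and $\mathcal H^{n-\beta}(\cS)<\infty$.
\item[(ii)] For $j\ge1$, let $\Gamma_j$ be the set of points of $\cS$ having a
projection $z\in\DD$ with $g(z)\le j$. Then
$\mathcal H^{n-\beta}(\Gamma_j)<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We may assume that the open $r$-neighborhood $U$ of $\cS$ is contained in
$\Omega$. Let $y\in\DD$, $0\le t<l(y)$ and $\Phi(y,t)\in U$. Write
$\tau=l(y)-t$ and $\sigma=\sigma(y,t)$. As $\sigma$ is bounded, Lemma~\ref{l:key}
gives $\sigma\le Cg(y)(r/\tau)^\alpha$. By Lemma~\ref{l:sigma} we have
$\tau\le C\sigma$, hence
\[
\sigma\tau\le C(\sigma\tau^\alpha)^{2/(1+\alpha)}\le C\,g(y)^{2/(1+\alpha)}\,r^\beta.
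\]
For $t\le s\le l(y)$ we have $J(y,s)\le C\sigma(y,s)\le C(\sigma+\tau)\le C\sigma$.
Thus
\[
\int_t^{l(y)}J(y,s)\,ds\le C\,g(y)^{2/(1+\alpha)}\,r^\beta.
\]
This is true for every $t<l(y)$ such that $\Phi(y,t)\in U$, so the integral of
$J(y,\cdot)$ over the set of all such $t$ obeys the same bound. Now
\eqref{f:tube} follows from Theorem~\ref{t:chvar}. It implies that $\cS$ is
covered by $Cr^{\beta-n}$ balls of radius $2r$, whence
$\mathcal H^{n-\beta}(\cS)<\infty$.

(ii) Let $\dist(\Phi(y,t),\Gamma_j)<r$, and let $\delta$ be as in
Lemma~\ref{l:key}. By Lemma~\ref{l:proj} there is $z\in\DD$ with $g(z)\le j$ and
$|y-z|\le\delta$. Then
$\omega(y,\delta)\le2\omega(z,2\delta)\le4j\delta^\alpha$, and we repeat the
argument above with $\Gamma_j$ and $j$ in place of $\cS$ and $g(y)$.
\end{proof}

We first apply these estimates to smooth gauges. Here $C^{2,0}$ means $C^2$, and
$C^{0,0}$ means continuous. The comparison of pairs of points used for (i) is in
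the spirit of \cite{An,LN}.

\begin{theorem}[Smooth gauges]\label{t:smooth}
Let $\Omega$ and $\rho$ be of class $C^{2,\alpha}$, $0\le\alpha\le1$. Then
$\meas(\cS)=0$, and the following hold.
\begin{itemize}
\item[(i)] $l\in C^{0,\alpha}(\bO)$ and $\cS=\{\Phi(y,l(y));\ y\in\bO\}$.
\item[(ii)] $\dO$ is locally of class $C^{2,\alpha}$ in $\cO\setminus\cS$.
\item[(iii)] If $\alpha>0$, then \eqref{f:tube} holds and
$\mathcal H^{n-\beta}(\cS)<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The map $N$ is of class $C^{1,\alpha}$, so (iii) follows from
Proposition~\ref{p:tube}(i). All pairs are regular, hence $l=l_*$ everywhere by
Proposition~\ref{p:suff}. Thus $l$ is continuous, $\meas(\cS)=0$, and
Proposition~\ref{p:cut} gives the description of $\cS$. By \eqref{f:unique} and
Lemma~\ref{l:sigma}, $\Phi$ is a diffeomorphism, locally of class
$C^{1,\alpha}$, from $\{0\le t<l(y)\}$ onto $\cO\setminus\cS$. Since
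$D\dO(\Phi(y,t))=\phi(y)$, we get (ii).

It remains to prove that $l(\tilde y)\le l(y)+C|\tilde y-y|^\alpha$ when
$\alpha>0$ and $|\tilde y-y|$ is small. The projections of the points of $\Sigma$
are dense in $\bO$, because $\Phi(y,l(y))\in\cS$ and $\Pi$ is upper
semicontinuous. So we may assume that $\Phi(y,t)$, with $t=l(y)$, has a second
projection $z$. Let $v=\nu(z)-\nu(y)$ and
\[
m(\tilde y)=D\rho(\nu(\tilde y))-D\rho(\nu(\tilde y)+v),\qquad
H(\tilde y,s)=b(\tilde y+s\,m(\tilde y)).
\]
Here $b\in C^{2,\alpha}(\R^n)$ is a truncation of the signed Euclidean distance,
so that $\cO=\{b\ge0\}$ and $Db=\nu$ on $\bO$. We have $z=y+t\,m(y)$, hence
$0<|v|\le C|m(y)|$. We claim that, for bounded $s$,
\begin{equation}\label{f:H}
|H(\tilde y,s)-H(y,s)|\le C|v|^2|\tilde y-y|^\alpha.
\end{equation}
Since $|m(\tilde y)-m(y)|\le C|\tilde y-y|$, this is clear for $|v|\ge1/2$. For
$|v|<1/2$ we write $m=m(\tilde y)$ and
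$R_\vartheta=D^2\rho(\nu(\tilde y)+\vartheta v)$. Using $D^2\rho(\xi)\xi=0$ and
Taylor's formula, we find $m=-\int_0^1R_\vartheta v\,d\vartheta$ and
\[
H(\tilde y,s)=s\int_0^1\vartheta\ps{R_\vartheta v}{v}\,d\vartheta
+s^2\int_0^1(1-\vartheta)\ps{D^2b(\tilde y+\vartheta sm)m}{m}\,d\vartheta .
\]
The quantities $R_\vartheta$, $m/|v|$ and $D^2b(\tilde y+\vartheta sm)$ are
bounded in $C^{0,\alpha}$ as functions of $\tilde y$, uniformly in $v$. This
proves \eqref{f:H}.

By \eqref{f:uc}, for $\theta>0$ below a fixed threshold,
\[
H(y,t+\theta)=b(z+\theta m(y))\le\theta\ps{\nu(z)}{m(y)}+C\theta^2|m(y)|^2
\le-c\,\theta|v|^2.
\]
If $\theta$ is a large fixed multiple of $|\tilde y-y|^\alpha$, then \eqref{f:H}
gives $H(\tilde y,t+\theta)<0$. So a point of $K_{\tilde y,t+\theta}$ lies
outside $\cO$, and $l(\tilde y)<t+\theta$.
\end{proof}

\begin{remark}
The assumption $\rho\in C^2$ is necessary for the $C^2$ regularity in (ii). Let
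$\Omega=B_1(0)$, and suppose that $\dO$ is $C^2$ near $\bO$. For small $t>0$ the
set $\{\dO\ge t\}=\bigcap_{\zeta\in K^0}\overline B_1(t\zeta)$ is an intersection
of unit balls with $C^2$ boundary. It is therefore of class $C^2_+$, and its
support function is $C^2$ (see \cite[\S2.5]{Sch}). By Lemma~\ref{l:diff}, the
value of this function at $-\xi\in S^{n-1}$ is $1-t\rho(\xi)$.
\end{remark}

For the $\ell^p$ distance with $p$ slightly less than $2$, the H\"older exponent
of $D^2\rho$ is close to zero. Nevertheless nothing is lost in \eqref{f:tube}.

\begin{theorem}[The $\ell^p$ distance]\label{t:lp}
Let $\rho^0$ be the $\ell^p$ norm. If $1<p\le2$, then $\meas(\cS)=0$ for every
$C^2$ domain, and \eqref{f:tube} holds for every $C^{2,\alpha}$ domain,
$0<\alpha\le1$. In particular $\haus(\cS)<\infty$ for $C^{2,1}$ domains. If $p=1$
or $2<p\le\infty$, then $\meas(\cS)>0$ for some $C^\infty$ domain.
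\end{theorem}

\begin{proof}
The gauge $\rho$ is the $\ell^{p'}$ norm, where $1/p+1/p'=1$. It is $C^2$ if
$1<p\le2$, and it is not $C^{1,1}$ otherwise. In view of Theorem~\ref{t:main},
we only have to check the assumption of Proposition~\ref{p:tube}(i) when
$\lambda:=p'-2\in[0,\infty)$ and $\Omega$ is $C^{2,\alpha}$. In this case
$\phi\in C^{1,\alpha}$, $N_i=|\phi_i|^\lambda\phi_i$, and
$DN_i=(1+\lambda)|\phi_i|^\lambda D\phi_i$. If $\lambda=0$ or $\lambda\ge\alpha$,
then $g$ is bounded.

Let $0<\lambda<\alpha$ and $\delta=|z-y|$. We have
\[
|DN_i(z)-DN_i(y)|\le C\delta^\alpha
+C\,|D\phi_i(y)|\,\big||\phi_i(z)|^\lambda-|\phi_i(y)|^\lambda\big|.
\]
If $|D\phi_i(y)|\le\delta^\alpha$, the last term is at most $C\delta^\alpha$.
Otherwise $|\phi_i(z)-\phi_i(y)|\le C|D\phi_i(y)|\delta$, and we use the
inequality $\big||a|^\lambda-|b|^\lambda\big|\le C|a|^{\lambda-\alpha}|a-b|^\alpha$,
which is checked separately for $|a-b|\le|a|/2$ and $|a-b|>|a|/2$. We obtain,
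almost everywhere,
\[
g^{2/(1+\alpha)}\le C+C\sum_i|D\phi_i|^2|\phi_i|^{-\theta},
\qquad\theta=\frac{2(\alpha-\lambda)}{1+\alpha}<\beta\le1,
\]
where a term is read as $0$ if $D\phi_i=0$.

By Fubini's theorem in local charts, it suffices to bound
$\int|\psi'|^2|\psi|^{-\theta}$ for $\psi$ in a bounded subset of
$C^{1,\alpha}([0,1])$. Estimates of this kind are known (see \cite{GG}), and here
is a direct proof. For a dyadic number $m\le C$, split $[0,1]$ into at most
$Cm^{-1/\alpha}$ intervals of length at most $Cm^{1/\alpha}$, on each of which
$\psi'$ oscillates by at most $m/2$. On an interval that meets
$\{m\le|\psi'|<2m\}$, the function $\psi$ is monotone and its range has length at
most $Cm^{1+1/\alpha}$. The integral over this interval is then at most
$Cm^{1+(1+1/\alpha)(1-\theta)}$. So the set $\{m\le|\psi'|<2m\}$ contributes at
most $Cm^{2-2\theta/\beta}$, and these bounds have a finite sum.
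\end{proof}

We call a set \textsl{tame} if it is definable in some o-minimal structure on
the real field (see \cite{DM}). Semialgebraic sets and compact subanalytic sets
are tame. We shall use the existence of Verdier stratifications, proved by Loi
\cite{Loi}, in the following form. \textsl{Every tame set $X$ has a finite
partition into $C^2$ submanifolds, called strata, with this property: for each
$a\in X$ there is $C_a$ such that, for all $b\in X$ near $a$, every unit vector
tangent at $a$ to the stratum of $a$ lies within $C_a|a-b|$ of the tangent space
at $b$ to the stratum of $b$.} The idea of stratifying a graph in order to
control derivatives comes from nonsmooth optimization \cite{BHS,BDLS}.

\begin{theorem}[Tame gauges]\label{t:tame}
Let $K\in\convopen$ be tame. If $\rho\in C^{1,1}$, then $\meas(\cS)=0$ for every
$C^2$ domain, and $\cS$ has $\sigma$-finite $\mathcal H^{n-\beta}$ measure for
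every $C^{2,\alpha}$ domain, $0<\alpha\le1$. If $\rho\notin C^{1,1}$, then
$\meas(\cS)>0$ for some $C^\infty$ domain.
\end{theorem}

\begin{proof}
The last assertion is contained in Theorem~\ref{t:main}. Let $\rho\in C^{1,1}$,
and stratify the graph of $D\rho|_{S^{n-1}}$, which is tame. Every vector $(v,u)$
tangent to a stratum satisfies $|u|\le L|v|$. Hence the strata project
diffeomorphically onto $C^2$ submanifolds $S_1,\dots,S_m$ which partition
$S^{n-1}$, and $D\rho$ is $C^2$ on each of them.

Let $Z$ be the set of points $y\in\bO$ such that the range of $D\nu(y)$ is not
tangent to the manifold $S_i$ containing $\nu(y)$. For such a point there is a
$C^2$ function $\chi$, vanishing on $S_i$ near $\nu(y)$, with
$D(\chi\circ\nu)(y)\ne0$. Near $y$ the set $\nu^{-1}(S_i)$ lies in
$\{\chi\circ\nu=0\}$. So $Z$ is covered by countably many $C^1$ manifolds of
dimension $n-2$, and $\Phi(Z\times[0,\infty))$ has $\sigma$-finite $\haus$
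measure.

Let $y\in\DD:=\bO\setminus Z$, with $\nu(y)\in S_i$. Then
$\dist(\nu(z),S_i)=o(|z-y|)$ as $z\to y$. Since $D\rho$ is Lipschitz, $N$ is
differentiable at $y$, and the vectors $(D\nu(y)w,DN(y)w)$, $w\in\R^n$, are
tangent to the stratum of $(\nu(y),N(y))$. Let $z\in\DD$ be near $y$, and let
$|w|=1$. There is a vector $(v,u)$, tangent to the stratum at $(\nu(z),N(z))$,
within $C_y|y-z|$ of $(D\nu(y)w,DN(y)w)$. Subtracting the tangent vector
$(D\nu(z)w,DN(z)w)$, we find $|u-DN(z)w|\le L|v-D\nu(z)w|$. Therefore
\[
\|DN(z)-DN(y)\|\le C_y|z-y|+L\,\|D\nu(z)-D\nu(y)\|.
\]
In particular $\omega(y,\delta)\to0$ as $\delta\to0$. If $\Phi(y,t)\in\cS$ for
some $t<l(y)$, Lemma~\ref{l:key} with $r\to0$ gives $\sigma(y,t)=0$, against
Lemma~\ref{l:sigma}. Thus $l_*=l$ on $\DD$, and $\meas(\cS)=0$. If $\Omega$ is
$C^{2,\alpha}$, then $g$ is finite on $\DD$. Hence $\cS$ is covered by
$\Phi(Z\times[0,\infty))$ and by the sets $\Gamma_j$ of
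Proposition~\ref{p:tube}(ii).
\end{proof}

We do not know whether \eqref{f:tube} holds for every tame gauge of class
$C^{1,1}$.

\section{An application to PDEs}\label{s:PDE}

Given $f\in C(\Omega)$, $f\ge0$, consider the system of Monge--Kantorovich type
\begin{equation}\label{f:MK}
\begin{cases}
-\dive(v\,D\rho(Du))=f,\quad\rho(Du)\le1&\text{in }\Omega,\\
\rho(Du)=1&\text{in }\{v>0\},\\
u=0&\text{on }\bO,
\end{cases}
\end{equation}
for nonnegative continuous functions $u$ and $v$. The divergence is taken in the
sense of distributions, and the conditions on $\rho(Du)$ in the viscosity sense.
A solution was constructed in \cite{CCCG} in the Euclidean case, and in
\cite[Theorem~7.2]{CM} for $K$ of class $C^2_+$. By the previous results, the
same formula and the same integration by parts apply when the curvatures of
$\partial K$ are allowed to vanish.

\begin{theorem}
Let $\Omega$ and $\rho$ be of class $C^2$. Define $v_f=0$ on $\cS$ and
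\[
v_f(\Phi(y,t))=\int_t^{l(y)}f(\Phi(y,s))\,\frac{J(y,s)}{J(y,t)}\,ds,
\qquad y\in\bO,\ 0<t<l(y).
\]
Then $v_f$ is nonnegative and continuous in $\Omega$, and $(\dO,v_f)$ solves
\eqref{f:MK}.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:smooth} and its proof, $v_f$ is well defined, nonnegative and
continuous in $\Omega\setminus\cS$. For $t\le s\le l(y)$, Lemma~\ref{l:sigma}
gives
\[
\|D\Phi(y,s)D\Phi(y,t)^{-1}\|\le1+C\,\frac{s-t}{l(y)-t}\le C.
\]
Hence $J(y,s)\le CJ(y,t)$, and
$v_f(\Phi(y,t))\le C(l(y)-t)\max_{\{\dO\ge t\}}f$. If $\Phi(y,t)$ approaches
$\cS$, then $t$ stays away from $0$, and $l(y)-t\to0$ by
Theorem~\ref{t:smooth}(i) and compactness. So $v_f$ is continuous on $\cS$ too.

Let $\varphi\in C_c^\infty(\Omega)$. At the point $\Phi(y,t)$ we have
$D\rho(D\dO)=N(y)$, so that
$\ps{D\rho(D\dO)}{D\varphi}=\partial_t(\varphi\circ\Phi)$. By
Theorem~\ref{t:chvar} and an integration by parts in $t$,
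\[
\begin{split}
\int_\Omega v_f\ps{D\rho(D\dO)}{D\varphi}\,dx
&=\int_{\bO}\rho(\nu)\int_0^{l}\Big(\int_t^{l}(f\circ\Phi)J\,ds\Big)
\partial_t(\varphi\circ\Phi)\,dt\,d\haus\\
&=\int_{\bO}\rho(\nu)\int_0^{l}\big((f\varphi)\circ\Phi\big)J\,dt\,d\haus
=\int_\Omega f\varphi\,dx.
\end{split}
\]
The other conditions hold because $\dO$ is the viscosity solution of
\eqref{f:HJ}.
\end{proof}

\end{document}
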